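# Analytic classification invariants of arbitrary singular points via generic perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider generic deformations of an arbitrary singular point of a holomorphic vector field, or fixed point of a biholomorphism, in any dimension. We show that their analytic classification reduces to formal classification at the resonant parameter values along a single branch of singular points. The nonperturbed germ may be nilpotent, multiply resonant or Liouvillean. For one-parameter families, the principal parts of the linearizing series at the resonances form a complete system of analytic invariants. For linear equations we prove a flag form of the Arnold–Ramis conjecture for irregular singularities of arbitrary formal type: after a standard reduction, the Stokes flags are limits of monodromy flags of a generic Fuchsian deformation.

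## 1. Introduction

**Definition.** A *system* is a germ at $0\in\mathbb C^n$ of a holomorphic vector field vanishing at 0, or of a biholomorphism fixing 0. Zeros of a field and fixed points of a map are both called *singular points*.

**Definition.** Two systems $X$, $Y$ of the same kind are *analytically (formally) equivalent* if there is an invertible convergent (formal) series $H$ such that
$$DH\cdot X=Y\circ H\ \ \text{(fields)},\qquad H\circ X=Y\circ H\ \ \text{(maps)}.\tag1$$

**Remark 1.** A formal equivalence may diverge because of small divisors or because of the nonlinear Stokes phenomenon. In higher dimensions the two occur together. The second is usually measured by comparing sectorial normalizing charts. This gives the Écalle–Voronin moduli of parabolic maps and the Martinet–Ramis invariants of planar saddle-nodes [2]. For a general singular point no such charts are available.

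A generic perturbation splits a degenerate singular point into simple ones. Glutsyuk [1] recovered the invariants just named from the linearizing charts of these simple points. In higher dimensions he recovered the sectorial central manifolds of saddle-nodes. This leads to a general question. Do the singular points of a generic perturbation determine the analytic class of *every* singularity, and which of their data are needed?

**Example 1.** The fields $(x^2+sx)\partial_x+(y-x^2)\partial_y$ and $(x^2+sx)\partial_x+y\partial_y$ are formally equivalent by
$$(x,y)\mapsto\Big(x,\ y-\sum_{N\ge2}c_N(s)x^N\Big),\qquad c_N(s)=\frac{(N-1)!}{(1-2s)(1-3s)\cdots(1-Ns)}.$$
At $s=0$ this is Euler's divergent series. Its coefficients have poles at the resonant values $s=1/l$, which accumulate at 0.

Our main result says that such poles are the *only* obstruction to analytic equivalence of generic deformations. This holds for all singular points and in all dimensions. It suffices to follow one of the merging singular points, and no transition between different points is used. Thus the analytic class of the deformation, and with it that of the nonperturbed germ, is determined by formal data. The result is stated in Subsections 2.2 and 2.3 and proved in Section 3. We do not determine which formal data are realized by analytic families.

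In Section 4 we treat linear equations, where the answer can be given as an explicit limit. We show that the Stokes data of an arbitrary irregular singularity are limits of monodromy data of a generic deformation of its reduced form.

The idea of explaining Stokes phenomena by confluence is due to Arnold, Martinet [3] and Ramis [4]. Complete invariants of unfoldings were found by Mardešić, Roussarie and Rousseau [5] and by Ribón [6] for maps in dimension one, and by Rousseau and Teyssier [7] for planar saddle-nodes. This theory, surveyed in [8], deals with one-resonant singularities and rests on sectorial normalization. It includes the observation, called parametric resurgence, that nontrivial Stokes data force nontrivial normal forms at resonant parameter values. Theorem 1 below shows that resonances carry all the information, whatever the singularity.

For small divisors, the idea that divergence reflects nearby resonances goes back to Arnold [9] and was developed by Ilyashenko and Pyartli [10]. Potential theory in a parameter was applied to convergence problems by Ilyashenko [11] and Pérez-Marco [12] with the linear part fixed, and by Yoccoz [13] with a varying multiplier in dimension one.

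The Arnold–Ramis conjecture asks for an expression of Stokes operators through the limit monodromy of a deformation. Glutsyuk proved it for nonresonant irregular singularities [14] and for generic resonant ones [15]. The corresponding unfoldings were classified in [16] in the nonresonant case, and in [17] for a resonant case in dimension two. Theorem 3 allows any number of levels, ramification and multiple exponential factors.

## 2. Main results

### 2.1. Branches of singular points. Nondegenerate deformations

A *deformation* of a system is a holomorphic family $X(z,\varepsilon)$, $\varepsilon\in(\mathbb C^p,0)$, equal to the given system at $\varepsilon=0$. An equivalence of deformations is a series $H(z,\varepsilon)$, invertible in $z$, that satisfies (1).

**Definition.** A *branch* of a deformation is a holomorphic germ $s\mapsto(\zeta(s),\varepsilon(s))$, $(\mathbb C^p,0)\to(\mathbb C^{n+p},0)$, such that $\zeta(s)$ is a singular point of $X(\cdot,\varepsilon(s))$ and $s=0$ is an isolated zero of $\varepsilon(s)$.

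If $p=1$ and the nonperturbed singular point is isolated, each component of the curve of singular points gives a branch by Puiseux parametrization.

Let $A(s)=D_zX(\zeta(s),\varepsilon(s))$ be the linear part along a branch, defined on a polydisc $U$. Denote its eigenvalues by $\lambda_j(s)$ for fields and by $e^{\lambda_j(s)}$ for maps.

**Definition.** The *resonance functions of order* $|m|$ are
$$L(s)=\langle m,\lambda(s)\rangle-\lambda_j(s)+2\pi il,\qquad m\in\mathbb Z_{\ge0}^n,\quad |m|\ge2.$$
Here $l=0$ for fields and $l\in\mathbb Z$ for maps. A value $s$ is *resonant* if one of these functions vanishes at $s$.

**Definition.** The branch, or the family $A(s)$, is *nondegenerate* if there is a closed ball in $U$ over which the eigenvalues are distinct, and there are $c,\tau_0>0$ such that
$$\max_{\text{ball}}|L|\ge c|m|^{-\tau_0}\quad\text{for every resonance function }L.\tag2$$

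**Remark 2.** The functions $L$ lie in a finite-dimensional space, on which all norms are equivalent. The eigenvalues continue analytically along the connected complement of the discriminant. Hence (2) does not depend on the ball.

Condition (2) holds whenever the *functions* $\lambda_1,\dots,\lambda_n$ (together with the constant $2\pi i$, for maps) are linearly independent over $\mathbb R$. It puts no restriction on $A(0)$.

**Example 2.** The following deformations have nondegenerate branches.

a) For any isolated singular point of a system $X_0$, the family $X_0(z)+b+Mz$ with $b\in\mathbb C^n$ and $M$ a matrix. Its singular points form one branch, with coordinates $s=(z,M)$.

b) For any field $X_0$ with triangular linear part, the family $X_0(z)+\operatorname{diag}(s,s^2,\dots,s^n)z$.

c) The Bogdanov–Takens families $\dot x=y$, $\dot y=\varepsilon_1+\varepsilon_2y+x^2+xy+O(|x|^3+|y|^3)$. Here the trace and determinant of the linear part are coordinates on the branch.

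d) Any one-parameter deformation of a planar saddle-node with simple perturbed singular points.

### 2.2. Main result. Formal equivalence at the resonances implies analytic equivalence

Let $X$ and $Y$ be deformations of the same kind, with branches $(\zeta(s),\varepsilon(s))$ and $(\eta(s),\varepsilon(s))$ over the same $\varepsilon(s)$. A *marking* is a holomorphic invertible matrix function $C(s)$ that conjugates the linear part of $X$ along its branch to that of $Y$.

**Definition.** A marking *extends formally at* $s_0$ if there is a formal power series $\widehat H$ in $z-\zeta(s_0)$ and $\varepsilon-\varepsilon(s_0)$ that satisfies (1) and
$$\widehat H(\zeta(s),\varepsilon(s))=\eta(s),\qquad D_z\widehat H(\zeta(s),\varepsilon(s))=C(s),$$
the last two equalities being understood as formal series in $s-s_0$.

**Theorem 1.** *Let the branch of $X$ be nondegenerate. Suppose that a marking extends formally at $s_0=0$ and at every resonant $s_0$ in a neighborhood of 0. Then its extension at $s_0=0$ converges. In particular, the deformations are analytically equivalent, and so are the nonperturbed systems.*

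Theorem 1 is proved in Subsections 3.1–3.4.

**Remark 3.** Conversely, an analytic equivalence that takes one branch to the other defines a marking, which extends formally at all small $s_0$. So Theorem 1 is a necessary and sufficient condition.

The equivalence it gives is holomorphic in the original parameter $\varepsilon$, on a fixed neighborhood containing all the perturbed singular points. Nondegeneracy cannot be dropped: consider the constant families given by a nonresonant, analytically nonlinearizable germ and by its linear part.

### 2.3. A complete system of invariants

Moving a branch to the origin gives a *centered family*
$$X_s(z)=A(s)z+f(s,z),\qquad f=O(|z|^2).\tag3$$
Call a series in $z$ *normalized* if it has the form $z+O(|z|^2)$. If $A(s)$ is nondegenerate, there is a unique normalized series $\Phi_X$, with coefficients meromorphic in $s$, that conjugates the linear family $A(s)z$ to $X_s$ (Subsection 3.1). We call it the *linearizing series*.

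Let $p=1$. For every $s_0$ there is a unique factorization into normalized series
$$\Phi_X=\Phi^+_{X,s_0}\circ\Phi^-_{X,s_0}\tag4$$
with the following properties. The coefficients of $\Phi^+$ are holomorphic at $s_0$. The nonlinear coefficients of $\Phi^-$ are polynomials in $(s-s_0)^{-1}$ without constant term. Indeed, in each degree (4) prescribes the sum of the two new terms. Factorizations of this Birkhoff type were used in normal form theory by Menous [18].

**Definition.** The series $\Phi^-_{X,s_0}$ is the *principal part* of $X$ at $s_0$. It is the identity unless $s_0$ is resonant.

**Theorem 2.** *Consider two one-parameter centered families with the same nondegenerate linear part. They are equivalent by a normalized transformation holomorphic near $(s,z)=(0,0)$ if and only if their principal parts coincide at all $s_0$ in some neighborhood of 0.*

Theorem 2 is proved in Subsection 3.5. If the transformation is not required to be normalized, one also has to allow conjugation by holomorphic invertible matrices $C(s)$ commuting with $A(s)$.

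**Example 3.** Let $w=(z_2,\dots,z_n)$ and consider
$$\dot z_1=\lambda_1(s)z_1+\sum_{|m|\ge2} g_mw^m,\qquad \dot z_j=\lambda_j(s)z_j\quad(j\ge2),\qquad g_m\in\{0,1\}.$$
The principal parts are obtained by taking the polar parts of the functions $g_m/(\sum_{j\ge2}m_j\lambda_j-\lambda_1)$. So the contribution of each of these resonances can be switched on or off independently of the others.

For linearization, formal conditions on the individual members of a family are enough.

**Corollary 1.** *In (3), let $A(s)$ be diagonal and let $s\mapsto\lambda(s)\in\mathbb C^n$ be a submersion. If each $X_s$ with $s$ small is formally linearizable, then all $X_s$ with $s$ small are analytically linearizable, by one holomorphic family of charts.*

Thus in every such deformation of an analytically nonlinearizable germ, there are formally nonlinearizable members with $s$ arbitrarily small.

## 3. Proof of Theorems 1, 2 and Corollary 1

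### 3.1. Scheme of the proof

Let $X_s$, $Y_s$ be centered families with the same nondegenerate linear part. For a normalized series $H=z+\sum_{N\ge2}H_N$, with $H_N$ homogeneous of degree $N$, equation (1) in degree $N$ reads
$$\mathcal L_N(s)H_N=R_N.\tag5$$
Here $\mathcal L_Nh=Dh\cdot Az-Ah$ for fields and $\mathcal L_Nh=h(Az)-Ah$ for maps. The term $R_N$ is a polynomial in the coefficients of $H_2,\dots,H_{N-1}$ and of the two families.

The eigenvalues of $\mathcal L_N$ are the *divisors* $D_{m,j}$ with $|m|=N$:
$$D_{m,j}=\langle m,\lambda\rangle-\lambda_j\ \ \text{(fields)},\qquad D_{m,j}=e^{\langle m,\lambda\rangle}-e^{\lambda_j}\ \ \text{(maps)}.$$
By nondegeneracy, $\det\mathcal L_N\not\equiv0$. So (5) has a unique solution with meromorphic coefficients, and they are holomorphic at the nonresonant points. We call this solution the *comparison series*. Taking the first family linear gives the linearizing series. By uniqueness,
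$$H=\Phi_Y\circ\Phi_X^{-1}.$$

All the results of Section 2 are deduced from the following lemma.

**Lemma 1.** *If all the coefficients of the comparison series are holomorphic in one and the same neighborhood of $s=0$, then it converges near $(s,z)=(0,0)$.*

We do not estimate the series at $s=0$ directly. We estimate it on a torus around 0, where almost every member is linearizable, and then use subharmonicity. This needs two lemmas.

**Lemma 2.** *Let a system $\Lambda z+f(z)$, $f=O(|z|^2)$, have diagonal linear part, and let*
$$|f_{m,j}|\le M^{|m|},\qquad |D_{m,j}|\ge\gamma|m|^{-\tau},$$
*where $f_{m,j}$ are the Taylor coefficients of $f$, $M,\tau\ge1$ and $0<\gamma\le1$. For maps, suppose also that $\gamma$ does not exceed the moduli of the eigenvalues. Then the sum of the moduli of the coefficients of degree $N$ of the linearizing series is at most $(K/\gamma)^{N-1}$, where $K=K(n,M,\tau)$.*

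**Lemma 3.** *Let $A(s)$ be nondegenerate. After a linear change of $s$, there are arbitrarily small polydiscs $\Delta$ centered at 0 with the following property. The eigenvalues are distinct on the distinguished boundary $\mathbb T$ of $\Delta$, and for some $\tau\ge1$ the function*
$$\gamma(s)=\min\Big\{1,\ \inf_{m,j}|m|^\tau|D_{m,j}(s)|\Big\}$$
*satisfies $\int_{\mathbb T}\log(1/\gamma)<\infty$.*

Integrals over $\mathbb T$ are taken with respect to the normalized Haar measure.

**Proof of Lemma 1 modulo Lemmas 2 and 3.** Choose $\Delta$ so that the two families and all the coefficients $H_m(s)$ are holomorphic near $\overline\Delta$.

For $s\in\mathbb T$, the matrix $A(s)$ is diagonalized by a matrix that is bounded, together with its inverse, uniformly in $s$. In these coordinates Lemma 2 applies to $X_s$ and $Y_s$ whenever $\gamma(s)>0$, with $M$ independent of $s$. For maps we first multiply $\gamma$ by a small constant.

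Hence there is $c>0$, independent of $s$, such that on the polydisc of radius $c\gamma(s)$ both $\Phi_X$ and $\Phi_Y$ converge, have norm at most 1, and have differentials within $1/2$ of the identity. It follows that $\Phi_Y\circ\Phi_X^{-1}$ is holomorphic and bounded by 1 on the polydisc of radius $c\gamma(s)/2$. Returning to the original coordinates and using the Cauchy inequalities, we get
$$|H_m(s)|\le\big(K_1/\gamma(s)\big)^{|m|}\quad\text{for almost every }s\in\mathbb T,$$
with $K_1\ge1$ independent of $s$ and $m$.

The function $\log|H_m|$ is plurisubharmonic near $\overline\Delta$, since $H_m$ has no poles. The Poisson kernel of $\Delta$ is at most $3^p$ on $\frac12\Delta$. Therefore
$$\log|H_m(s)|\le3^p\int_{\mathbb T}\log^+|H_m|\le3^p|m|\int_{\mathbb T}\log\frac{K_1}{\gamma},\qquad s\in\tfrac12\Delta.$$
The last integral is finite by Lemma 3. So $|H_m(s)|\le K_2^{|m|}$ on $\frac12\Delta$. Lemma 1 is proved.

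### 3.2. The size of the linearizing chart. Proof of Lemma 2

Lemma 2 is Siegel's theorem with the dependence on $\gamma$ made explicit. We give the counting argument of Siegel and Brjuno, in a form close to [19].

For both fields and maps the linearizing series satisfies
$$D_{m,j}\Phi_{m,j}=[f_j\circ\Phi]_m,\tag6$$
where $[\,\cdot\,]_m$ is the coefficient of $z^m$. Iterating (6) expresses the coefficients of degree $N$ as sums over planar rooted trees with $N$ leaves. Each internal vertex has at least two children, and each vertex $v$ carries an index $j(v)\in\{1,\dots,n\}$.

Let $m(v)$ be the vector that counts the leaves below $v$ according to their indices. An internal vertex $v$ contributes two factors. One is a Taylor coefficient of $f$, whose degree is the number of children of $v$. The other is $1/D_v$, where $D_v=D_{m(v),j(v)}$.

Such a tree has at most $N-1$ internal vertices and fewer than $2N$ vertices. So there are at most $(4n)^{2N}$ labelled trees, and in each of them the product of the Taylor coefficients has modulus at most $M^{2N}$. It remains to bound $\prod_v|D_v|^{-1}$.

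For $l\ge0$, call an internal vertex *$l$-small* if $|D_v|<\frac\gamma4 2^{-l\tau}$. Such a vertex has more than $2^l$ leaves below it.

Let $v'$ lie below $v$, and let both be $l$-small with the same index $j$. Then $q=m(v)-m(v')$ is a nonzero vector in $\mathbb Z^n_{\ge0}$, and
$$D_{q+e_j,j}=D_v-D_{v'}\ \ \text{(fields)},\qquad D_{q+e_j,j}=(D_v-D_{v'})\,e^{\lambda_j-\langle m(v'),\lambda\rangle}\ \ \text{(maps)}.$$
The last exponential has modulus at most 2, because $|D_{v'}|\le|e^{\lambda_j}|/2$. In both cases $|D_{q+e_j,j}|<\gamma2^{-l\tau}$. Hence $|q|+1>2^l$, that is, $|q|\ge2^l$.

Fix $j$ and $l$, and consider the forest formed by the $l$-small vertices of index $j$. To each of its vertices with at most one child in this forest, assign the leaves that lie below the vertex but not below that child. These sets are disjoint, and each has at least $2^l$ elements. So there are at most $N2^{-l}$ such vertices. The vertices with two or more children are no more numerous than those with none. Summing over $j$, there are at most $2nN2^{-l}$ $l$-small vertices.

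Let $\nu(v)$ be the number of values $l$ for which $v$ is $l$-small. Then $|D_v|^{-1}\le\frac4\gamma2^{\tau\nu(v)}$, and $\sum_v\nu(v)\le4nN$. Thus
$$\prod_v|D_v|^{-1}\le(4/\gamma)^{N-1}\,2^{4n\tau N}.$$
Since $N\le2(N-1)$ for $N\ge2$, this proves Lemma 2.

### 3.3. The mean size of the small divisors. Proof of Lemma 3

The discriminant of the characteristic polynomial of $A(s)$ is not identically zero. Choose coordinates so that it does not vanish identically on the $s_1$-axis. It has no zeros on a suitable small circle $|s_1|=\rho$ in this axis. Taking the other radii small enough, we get a torus $\mathbb T$ on which it has no zeros.

Cover $\mathbb T$ by finitely many closed cubes in the angular coordinates, near each of which the $\lambda_j$ are single-valued and holomorphic. It suffices to prove integrability on one such cube $\Pi$.

Let $\mathcal E$ be the complex span of $1,\lambda_1,\dots,\lambda_n$. The cube is a uniqueness set for holomorphic functions, so $\|L\|=\max_\Pi|L|$ is a norm on $\mathcal E$. By Remark 2, every resonance function satisfies $\|L\|\ge c|m|^{-\tau_0}$, with a new $c>0$.

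We claim that there are $K_3$ and $d$ such that
$$\operatorname{mes}\{s\in\Pi:\ |L(s)|<t\|L\|\}\le K_3t^{1/d}\qquad(L\in\mathcal E,\ 0<t<1).\tag7$$
By compactness, it suffices to prove this for $L$ near a given $L_0$ with $\|L_0\|=1$, and for $s$ near a given point of $\Pi$. Choose a real direction through that point along which $L_0$ is not identically zero. By the Weierstrass preparation theorem, $L$ is a unit times a monic polynomial in the coordinate along this direction. Here the coefficients of $L$ and the other coordinates serve as parameters. A monic polynomial of degree $d\ge1$ has modulus less than $t$ on a real set of length at most $2dt^{1/d}$. Fubini's theorem gives (7).

For fields, the divisors are the resonance functions. For maps, use the inequality
$$|e^w-1|\ge\operatorname{const}\cdot\min\{1,\operatorname{dist}(w,2\pi i\mathbb Z)\}.$$
It shows that where $D_{m,j}$ is small, one of the $O(|m|)$ resonance functions with the same $m$, $j$ and with $|l|=O(|m|)$ is at most $\operatorname{const}\cdot|D_{m,j}|$ in modulus. In both cases (7) gives, for small $t$ and $\tau>\tau_0$,
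$$\operatorname{mes}\{s\in\Pi:\ \gamma(s)<t\}\le\operatorname{const}\cdot t^{1/d}\sum_{|m|\ge2}|m|^{1-(\tau-\tau_0)/d}.$$
The series converges if $\tau>\tau_0+(n+1)d$. Then $\log(1/\gamma)$ is integrable on $\Pi$. Lemma 3 is proved.

### 3.4. Proof of Theorem 1

Pass to centered families by the substitutions $z\mapsto\zeta(s)+z$ for $X$ and $z\mapsto\eta(s)+C(s)z$ for $Y$. The two families then have the same linear part. Let $H$ be their comparison series.

A formal extension $\widehat H$ of the marking at $s_0$ gives a normalized solution of (5):
$$G(s,z)=C(s)^{-1}\big(\widehat H(\zeta(s)+z,\varepsilon(s))-\eta(s)\big).$$
Its coefficients lie in $\mathbb C[[s-s_0]]$. We show by induction that $H_N$ is holomorphic at $s_0$ and has Taylor series $G_N$.

If this holds in lower degrees, then $R_N$ is holomorphic at $s_0$, and
$$\det\mathcal L_N\cdot G_N=(\operatorname{adj}\mathcal L_N)R_N.$$
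A convergent series that is divisible by another convergent series in the formal ring is divisible by it in the convergent ring. Hence $G_N$ converges and equals $H_N$.

So the coefficients of $H$ are holomorphic at 0 and at all the resonant points of a neighborhood of 0. They are also holomorphic at the nonresonant points. By Lemma 1, $H$ converges.

Now let $\widehat H$ be the extension at $s_0=0$. We have shown that $\widehat H\circ\pi$ converges, where
$$\pi(s,z)=(\zeta(s)+z,\varepsilon(s)).$$
The germ $\pi$ is a finite map between smooth germs of the same dimension. Hence $\mathbb C\{s,z\}$ is a free module over $\pi^*\mathbb C\{z,\varepsilon\}$, with a basis $1=b_1,b_2,\dots,b_r$. The same elements form a basis of $\mathbb C[[s,z]]$ over $\pi^*\mathbb C[[z,\varepsilon]]$.

Each component of $\widehat H\circ\pi$ therefore has a unique expansion in this basis, and the coefficients of the expansion converge. The coefficient of $b_1$ is the corresponding component of $\widehat H$. Theorem 1 is proved.

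### 3.5. Proof of Theorem 2 and Corollary 1

Suppose the comparison series $H$ converges. Its coefficients are then holomorphic in a common neighborhood of 0. For $s_0$ in this neighborhood,
$$\Phi_Y=(H\circ\Phi^+_{X,s_0})\circ\Phi^-_{X,s_0}.$$
By uniqueness of (4), the principal parts coincide.

Conversely, if they coincide at $s_0$, then $H=\Phi^+_{Y,s_0}\circ(\Phi^+_{X,s_0})^{-1}$ has no pole at $s_0$. Lemma 1 now proves Theorem 2.

In the conditions of Corollary 1, the family is nondegenerate by Remark 2. Each divisor has nonzero differential on its zero set, because $m\ne e_j$ and $\lambda$ is a submersion. We show by induction on $N$ that the terms of degree $N$ in $\Phi_X$ are holomorphic in a fixed neighborhood of 0.

Suppose this holds in lower degrees. The corresponding truncation of $\Phi_X$ transforms $X_s$ to
$$A(s)z+g_N(s,z)+O(|z|^{N+1}).$$
Here the coefficients $g_{m,j}$ of $g_N$ are holomorphic, and they are the right-hand sides of (6).

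Let $D_{m,j}(s_0)=0$ with $|m|=N$. The transformed system at $s_0$ is formally linearizable. Its linearizing series can be taken normalized, since the linear part of that series commutes with $A(s_0)$. Equation (6) for this system gives $g_{m,j}(s_0)=0$.

Thus $g_{m,j}$ vanishes on the reduced hypersurface $D_{m,j}=0$, and $g_{m,j}/D_{m,j}$ is holomorphic. This completes the induction. Lemma 1 proves Corollary 1.

## 4. Linear equations. Stokes data of an arbitrary irregular singularity as limits of monodromy data

### 4.1. Statement of results

Consider an equation
$$y'=B(x)y,\qquad y\in\mathbb C^n,\tag8$$
with $B$ meromorphic at 0. By the Hukuhara–Turrittin theorem [20], on every sufficiently narrow sector it has a fundamental matrix $G(x)e^{Q(x)}$, where $G$ and $G^{-1}$ have at most power growth. Here $Q=\operatorname{diag}(q_1,\dots,q_n)$. The *exponential factors* $q_i$ are polynomials without constant term in a root of $1/x$. Directions are taken on the Riemann surface of $\log x$.

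**Definition.** A direction $\theta$ is *imaginary (real) dividing* if, for some nonzero difference $q_i-q_j=bx^{-\ell}+\cdots$ with leading term $bx^{-\ell}$, the number $be^{-i\ell\theta}$ is imaginary (real).

**Definition.** Let $\theta$ not be imaginary dividing. Write $\tilde q<_\theta q$ if $\operatorname{Re}(\tilde q-q)\to-\infty$ as $x\to0$ in the direction $\theta$. Let $F^q_\theta$ be the space of solutions that are $O(|x|^{-M}|e^{q}|)$ on this ray for some $M$. These spaces form the *Stokes flag*. The dimension of $F^q_\theta$ is the number of indices $i$ with $q_i\le_\theta q$.

**Remark 4.** The Stokes flag is constant between consecutive imaginary dividing directions. By the Deligne–Malgrange theorem, the monodromy together with the Stokes flags, labelled by the exponential factors, is a complete meromorphic invariant of (8). In particular, these data determine the Stokes operators [21, 22].

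**Definition.** Equation (8) is *reduced* if there is a matrix $T(x)=T_0(x)x^DC$ such that
$$T^{-1}BT=Q'+O(|x|^{-1}).\tag9$$
Here $T_0$ is holomorphic and invertible at 0, $C$ is constant and invertible, and $D$ is real diagonal with entries in $(-1,0]$.

Equations whose leading coefficient has distinct eigenvalues are reduced as they stand.

**Proposition 1.** *Every equation (8) is meromorphically equivalent to a reduced one.*

Let $k+1$ be any integer not less than the order of the pole of $B$.

**Definition.** A *generic deformation* of (8) is a holomorphic family
$$P(x,\varepsilon)y'=\mathcal A(x,\varepsilon)y,\qquad \varepsilon\in(\mathbb C,0),\tag10$$
where $P$ is a monic polynomial in $x$ of degree $k+1$ and
$$P(x,0)=x^{k+1},\qquad \mathcal A(x,0)=x^{k+1}B(x),\qquad P_\varepsilon(0,0)\ne0.$$

This is the genericity condition of [1, 14]. For small $\varepsilon\ne0$ the roots of $P$ are simple, and they are asymptotic to the roots of $x^{k+1}+P_\varepsilon(0,0)\varepsilon$. So (10) is Fuchsian near 0.

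Identify solutions with their values at a fixed base point on a small circle $|x|=r_0$. Join this point to a root $a$ of $P$ by an arc of the circle followed by a radial segment. Let $M_a$ be the monodromy operator along the corresponding counterclockwise loop around $a$.

**Theorem 3.** *Let (8) be reduced, let (10) be a generic deformation, and let $\theta$ be neither real nor imaginary dividing. Let $\varepsilon\to0$ in such a way that a root $a=a(\varepsilon)$ of $P$ satisfies $\arg a\to\theta$.*

1) *For small $\varepsilon$ the eigenvalues $\mu$ of $M_a$ fall into disjoint groups, one for each distinct exponential factor $q$. The size of the group is the multiplicity of $q$, and in this group*
$$\log|\mu|=-2\pi\operatorname{Im}\frac{a^{k+1}q'(a)}{P_x(a,\varepsilon)}+O(1).$$
*The differences between the main terms of distinct groups tend to infinity in modulus.*

2) *Let $W^q_\varepsilon$ be the sum of the generalized eigenspaces of $M_a$ over the groups of all factors $\tilde q\le_\theta q$. Then $W^q_\varepsilon\to F^q_\theta$.*

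Every direction $\theta$ is the limit of $\arg a$ along some ray in the $\varepsilon$-plane. Also, the ordered product of the operators $M_a$ tends to the monodromy of (8). Together with Remark 4, this gives the following.

**Corollary 2.** *The full Stokes data of any reduced equation are limits of monodromy data of any generic deformation, taken along finitely many rays in the $\varepsilon$-plane. One ray suffices if $2\pi/(k+1)$ is less than every gap between imaginary dividing directions.*

**Remark 5.** Suppose all nonzero differences $q_i-q_j$ have the same degree $\ell$; ramification and multiplicities are allowed. Then the Stokes flags at $\theta\pm\pi/(2\ell)$ are opposite. Their intersections give the sectorial decompositions that the Stokes operators compare. These intersections are transversal, so the corresponding intersections of the flags $W_\varepsilon$ converge to them.

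In the nonresonant case, [14] proves that the individual eigenlines of $M_a$ converge. In the general case we assert convergence of the flags only.

### 4.2. Proof of Proposition 1

By the formal classification [20], equation (8) is equivalent over $\mathbb C((x))$ to a direct sum of blocks. Each block is the direct image, under $x=\xi^\nu$, of an equation
$$dv/dx=(q'+J/x)v,$$
where $q$ is a polynomial in $1/\xi$ and $J$ is a constant matrix.

The unknowns of such a block are the $y_l(x)$ in $v=\sum_{l=0}^{\nu-1}\xi^ly_l$. Put $\omega=e^{2\pi i/\nu}$. The conjugates $v_r=\sum_l\omega^{rl}\xi^ly_l$ satisfy the same equation with $q(\xi)$ replaced by $q(\omega^r\xi)$.

The substitution that expresses $(y_l)$ through $(v_r)$ has the form $T=x^DC$. Here $D$ has entries $-l/\nu$, and $C$ is the inverse of the Fourier matrix $(\omega^{rl})$. Since $T^{-1}T'=O(|x|^{-1})$, it satisfies (9).

Finally, truncate the formal gauge transformation at a high order. This gives a meromorphic transformation and changes the resulting matrix $B$ by a holomorphic term. Conjugation by $T$ turns that term into $O(|x|^{-1})$, so (9) persists. Proposition 1 is proved.

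### 4.3. Proof of Theorem 3

We use invariant cones, as in [1, 14]. The additional observation is that, on the ray through $a$, a generic deformation is essentially a real change of time. It therefore preserves the order of growth at all levels at once.

**Step 1. The equation on the ray.** Let $x=at$ with $1<t\le r_0/|a|$. Put $c(x)=x^{k+1}/P(x,\varepsilon)$. The other roots of $P$ are $a\,e^{2\pi ij/(k+1)}(1+o(1))$, $j=1,\dots,k$. Hence, uniformly in $t$,
$$c(x)=\frac{t^{k+1}}{t^{k+1}-1}\,(1+o(1))\quad\text{as }\varepsilon\to0.$$
In particular, $|c|\ge1/2$ for small $\varepsilon$, and $\arg c\to0$ uniformly.

Since $|\varepsilon|=O(|a|^{k+1})$, we have $\mathcal A/P=c\,(B+O(1))$ on the ray. The form of $T$ gives
$$\|T\|\,\|T^{-1}\|=O(|x|^{-1}),\qquad T^{-1}T'=O(|x|^{-1}).$$
Substitute $y=Tu$ and take $\sigma=-\log|x|$ as time. By (9) we obtain
$$\frac{du}{d\sigma}=c(x)\big(\Lambda(x)+E(x,\varepsilon)\big)u,\qquad \Lambda=-xQ',\qquad \|E\|\le M.\tag11$$
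The constant $M>0$ is independent of $x$ and $\varepsilon$, and $E$ is continuous up to $x=a$. For $\varepsilon=0$, equation (11) holds on the whole ray of direction $\theta$, with $c=1$.

Denote the diagonal entries of $\Lambda$ by $\Lambda_i$. If $q_j-q_i=bx^{-\ell}+\cdots$, then
$$\Lambda_j-\Lambda_i=\ell bx^{-\ell}(1+o(1))\quad\text{as }x\to0.\tag12$$

**Step 2. The spectrum of the monodromy.** Put $\kappa=a^k/P_x(a,\varepsilon)$, so that $\kappa\to1/(k+1)$. The residue at $a$ of the equation for $u$ in the variable $x$ is
$$R=-\kappa\big(\Lambda(a)+E(a,\varepsilon)\big).$$
Since $\Lambda$ is diagonal, the eigenvalues $\rho$ of $R$ lie in the discs of radius $M|\kappa|$ centered at the points $-\kappa\Lambda_i(a)$.

The direction $\theta$ is not real dividing. So by (12), the imaginary parts of the centers belonging to distinct factors move infinitely far apart. Deforming $E$ linearly to zero shows that each disc contains as many eigenvalues as the multiplicity of its factor. The eigenvalues of $M_a$ are the numbers $e^{2\pi i\rho}$. This proves statement 1).

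We also use a standard fact about Fuchsian points. A solution in the generalized eigenspace of $\mu$ is $O(|x-a|^b)$ along rays, for every $b$ less than the real parts of all eigenvalues $\rho$ of $R$ with $e^{2\pi i\rho}=\mu$.

**Step 3. Invariant cones.** Fix a factor $q$ that is not the largest one; for the largest, statement 2) is trivial. Let $I=\{i:q_i\le_\theta q\}$, let $J$ be its complement, and write $u=(u_I,u_J)$, with Euclidean norms. Put
$$\alpha=\max_{i\in I}\operatorname{Re}(c\Lambda_i),\qquad \beta=\min_{j\in J}\operatorname{Re}(c\Lambda_j).$$
The direction $\theta$ is not imaginary dividing, and $\arg c\to0$. So by (12) there is a fixed $r\le r_0$ such that, for all small $\varepsilon$,
$$\beta-\alpha\ge10M|c|\quad\text{for }|a|<|x|\le r.\tag13$$

For a nonzero solution, (11) gives
$$\frac{d}{d\sigma}\log|u_J|\ge\beta-2M|c|\quad\text{where }|u_J|\ge|u_I|,\tag14$$
$$\frac{d}{d\sigma}\log|u_I|\le\alpha+2M|c|\quad\text{where }|u_J|\le|u_I|.\tag15$$
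By (13), the ratio $|u_J|/|u_I|$ strictly increases where it equals 1. Hence a solution that enters the cone $|u_J|\ge|u_I|$ stays in it as $x$ moves towards $a$.

We claim that no nonzero solution in $W^q_\varepsilon$ enters this cone. Put $h=-\log|a|-\sigma$. As $x\to a$ we have $|x-a|\sim|a|h$ and $c=(\kappa+o(1))/h$. Let
$$\alpha_0=\max_{i\in I}\operatorname{Re}(\kappa\Lambda_i(a)),\qquad \beta_0=\min_{j\in J}\operatorname{Re}(\kappa\Lambda_j(a)).$$
Then (13) gives $\beta_0-\alpha_0\ge10M|\kappa|$.

By (14), a nonzero solution in the cone satisfies
$$|u|\ge\operatorname{const}\cdot h^{-\beta_0+3M|\kappa|}\quad\text{as }h\to0.$$
By Step 2, a solution in $W^q_\varepsilon$ is $O(h^{-\alpha_0-2M|\kappa|})$. These two estimates are incompatible. Therefore every solution in $W^q_\varepsilon$ satisfies $|u_J|\le|u_I|$ for $|a|<|x|\le r$.

**Step 4. Passage to the limit.** Let $W$ be any limit of the spaces $W^q_\varepsilon$ in the Grassmannian. It has dimension $|I|$. Equation (10) tends to (8) uniformly on compact subsets of the punctured disc. So every solution in $W$ satisfies $|u_J|\le|u_I|$ on the ray of direction $\theta$, for $0<|x|\le r$.

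Near 0 on this ray we have $c=1$ and $\alpha=\operatorname{Re}(-xq')$. Since $dx=-x\,d\sigma$, integrating (15) gives
$$|u|=O\big(|x|^{-2M}|e^{q}|\big).$$
The matrix $T$ has power growth, so $W\subset F^q_\theta$. The two spaces have the same dimension, and hence coincide. Thus $F^q_\theta$ is the only possible limit. Theorem 3 is proved.

## References

1. A. A. Glutsuk. Nonlinear Stokes phenomena analytic classification invariants via generic perturbation. arXiv:math/9904151.
2. Yu. S. Ilyashenko (ed.). Nonlinear Stokes Phenomena. Adv. Soviet Math. 14, AMS, 1993.
3. J. Martinet. Remarques sur la bifurcation nœud-col dans le domaine complexe. Astérisque 150–151 (1987), 131–149.
4. J.-P. Ramis. Confluence et résurgence. J. Fac. Sci. Univ. Tokyo, Sect. IA 36 (1989), 703–716.
5. P. Mardešić, R. Roussarie, C. Rousseau. Modulus of analytic classification for unfoldings of generic parabolic diffeomorphisms. Mosc. Math. J. 4 (2004), 455–502.
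6. J. Ribón. Modulus of analytic classification for unfoldings of resonant diffeomorphisms. Mosc. Math. J. 8 (2008), 319–395.
7. C. Rousseau, L. Teyssier. Analytical moduli for unfoldings of saddle-node vector fields. Mosc. Math. J. 8 (2008), 547–614.
8. C. Rousseau. The equivalence problem in analytic dynamics for 1-resonance. arXiv:2011.12456.
9. V. I. Arnold. Remarks on singularities of finite codimension in complex dynamical systems. Funct. Anal. Appl. 3 (1969), 1–5.
10. Yu. S. Ilyashenko, A. S. Pyartli. Materialization of Poincaré resonances and divergence of normalizing series. Trudy Sem. Petrovsk. 7 (1981), 3–49.
11. Yu. S. Ilyashenko. Divergence of series reducing an analytic differential equation to linear normal form at a singular point. Funct. Anal. Appl. 13 (1979), 227–229.
12. R. Pérez-Marco. Total convergence or general divergence in small divisors. Comm. Math. Phys. 223 (2001), 451–464.
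13. J.-C. Yoccoz. Petits diviseurs en dimension 1. Astérisque 231 (1995).
14. A. A. Glutsuk. Stokes operators via limit monodromy of generic perturbation. J. Dynam. Control Systems 5 (1999), 101–135.
15. A. A. Glutsyuk. Resonant confluence of singular points and Stokes phenomena. J. Dynam. Control Systems 10 (2004), 253–302.
16. J. Hurtubise, C. Lambert, C. Rousseau. Complete system of analytic invariants for unfolded differential linear systems with an irregular singularity of Poincaré rank k. Mosc. Math. J. 14 (2014), 309–338.
17. M. Klimeš. Analytic classification of families of linear differential systems unfolding a resonant irregular singularity. SIGMA 16 (2020), 006.
18. F. Menous. From dynamical systems to renormalization. J. Math. Phys. 54 (2013), 092702.
19. J. Pöschel. On invariant manifolds of complex analytic mappings near fixed points. Expo. Math. 4 (1986), 97–109.
20. M. van der Put, M. F. Singer. Galois Theory of Linear Differential Equations. Springer, 2003, Chapters 3 and 7.
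21. B. Malgrange. Équations différentielles à coefficients polynomiaux. Birkhäuser, 1991, Chapter IV.
22. P. Boalch. Topology of the Stokes phenomenon. Proc. Sympos. Pure Math. 103.1 (2021), 55–100.
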